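# The LMO invariant of cyclic branched covers by a single matrix substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Kricker expressed the LMO invariant of a cyclic branched cover of a knot in terms of the signature and the rational lift of the Kontsevich integral. Their formula uses two operations, twisting and lifting. We give a short proof of it. The two operations combine into the substitution of one $p\times p$ matrix for the bead variable. After this substitution only ordinary Jacobi diagrams remain, and the formula reduces to a geometric series and a telescoping product. The signature term comes from the two Schur complements of one Hermitian matrix.

## 1. Introduction

Let $K$ be a knot in an integral homology sphere $M$, and let $\Sigma_p$ be its $p$-fold cyclic branched cover. For a Seifert matrix $A$ of $K$ and $|\omega|=1$, put
$$\sigma_K(\omega)=\operatorname{sign}\big((1-\omega)A+(1-\bar\omega)A^\top\big),\qquad \sigma_p(K)=\sum_{\omega^p=1}\sigma_K(\omega).$$
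Write $Z$ for the Kontsevich and LMO invariants, $\nu$ for the Kontsevich integral of the unknot, and $\Theta$ for the theta graph. The invariant $Z^{\rm rat}$, the twisting $\tau_\alpha$ and the lifting $\mathrm{Lift}_p$ are recalled in §2.

**Theorem** (Garoufalidis–Kricker [GK1, Theorem 1]). *Let $p\ge1$, and suppose that $\Sigma_p$ is a rational homology sphere. Then*
$$Z(\Sigma_p)=e^{\sigma_p(K)\Theta/16}\;\mathrm{Lift}_p\,\tau_{\alpha}\,Z^{\rm rat}(M,K),$$
*where $\alpha$ corresponds to $\nu^{-(p-1)/p}$ under the Poincaré–Birkhoff–Witt isomorphism.*

### Previous work

Mullins [Mu] computed the Casson–Walker invariant of double branched covers, and Garoufalidis [G] rederived his formula from finite type invariants. A formula for the Casson–Walker invariant for all $p$ was conjectured by Garoufalidis and Rozansky [GR]. It is the lowest-order case of the Theorem. Later work, such as [Ma] and [Y], applies the Theorem. The only proof of the Theorem that I know of is the original one.

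That proof develops twisting and lifting separately, as operations on beaded diagrams with legs [GK1, §§4–5]. Each is shown to respect the basing relations and to commute with rational Gaussian integration. For twisting, this relies on the calculus in the appendices of [GK2]: integration by parts, completing the square, and the wheels identity. The signature is identified by constructing special surgery presentations with clover calculus [GK1, §3].

### What is new

The contribution of this paper is a simpler proof of the same statement.

1. We substitute one matrix $U=Te^H$ for the bead $t$. It accounts for twisting and lifting together (Lemma 2), and it turns the integrand of the knot directly into that of the cover (Lemma 4).
2. One count of paths and cycles (Lemma 3) then replaces both commutation theorems. No basing relations for beaded diagrams are needed, and none of the calculus of rational integration.
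3. The signature is identified by linear algebra, for an arbitrary surgery presentation (Lemma 5). Neither clover calculus nor the invariance of $Z^{\rm rat}$ is needed.

From [GK1] and [GK2] we take only the definitions. The other inputs are the standard facts (F1)–(F3) in §2.2, none of which concerns coverings or beads.

Several ideas are borrowed. Lifting a surgery link, and sharing $\nu$ among the $p$ sheets, are ideas of [GK1]. The count in Lemma 3 is the usual Feynman diagram expansion of a determinant, used in this subject by Kricker [Kr]. The two linking number formulas derived in Lemma 5 are due to Hoste and to Przytycki–Yasuhara; see [PY, Corollary 1.2 and Theorem 4.1].

## 2. Definitions and standard facts

### 2.1 Diagrams

We use Jacobi diagrams over $\mathbb Q$, modulo AS, IHX and STU, completed by the number of vertices [BN]. Legs are either coloured or attached to a skeleton. Without a skeleton, products and exponentials refer to disjoint union. A *strut* is a component consisting of a single edge.

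The PBW isomorphism $\chi$ averages over all ways of ordering the $x$-coloured legs along a line $x$, for each $x$ in a given set of colours. The pairing $\langle\,\cdot\,,\cdot\,\rangle_X$ is the sum over all colour-preserving ways of gluing all the $X$-coloured legs of one factor to all those of the other. In every pairing below, one factor has no struts, so the sum is finite in each degree.

**Beads.** Let $\Lambda\subset\mathbb Q(t)$ be the ring of functions with no pole at a $p$-th root of unity. A *beaded* diagram carries an element of $\Lambda$ on each oriented edge off the skeleton. It is linear in each bead, and consecutive beads multiply. IHX and STU apply when the edge involved has bead $1$. The *holonomy relation* says that multiplying by $t$ the three edges leaving an internal vertex changes nothing.

**Hair.** A letter $h$ on an edge or on the skeleton stands for a *hair*: an extra edge attached at that place and ending in a leg coloured $h$. An edge may thus be labelled by a series of words in beads and hair letters, read along its orientation. Reversing the edge applies the anti-involution $t^*=t^{-1}$, $h^*=-h$ to its label.

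We orient hair vertices so that, by STU, labelling by $h$ an edge $\ell$ that leaves the skeleton gives $h\ell-\ell h$ on the skeleton. Exponentiating, for any product $u$ of exponentials of hair letters,
$$(\ell\text{ labelled by }u)=u\,\ell\,u^{-1}.\tag{1}$$

**Gaussians.** For a Hermitian matrix $Q$ of labels, indexed by a set $X$, put
$$[Q]=\tfrac12\sum_{x,y\in X}(\text{an edge from a leg }x\text{ to a leg }y,\text{ labelled }Q_{xy}).$$
If $Q$ is invertible and $R$ has no struts, put
$$I_Q(R)=\langle e^{-[Q^{-1}]},R\rangle_X .$$
This is the sum over all matchings of the $X$-legs of $R$ in pairs, where a leg $x$ is joined to a leg $y$ by an edge labelled $-(Q^{-1})_{xy}$. When $Q$ has no hair, the formal Gaussian integral is defined by $\int e^{[Q]}R=I_Q(R)$.

For a square matrix $Q$ equal to the identity modulo hair, put $\psi(Q)=\exp(-\frac12\operatorname{tr}\log Q)$. Here the trace closes each diagonal entry into a loop.

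### 2.2 The Kontsevich and LMO invariants

We use an even rational associator; see Remark 2 for other associators. Let $\gamma$ be a framed oriented tangle with the same parenthesized boundary at both ends. For a diagram $a$ on one line, let $\Delta a$ be its cable along these boundary strands. That is, each leg is summed over the strands, with a minus sign on downward strands. The map $\Delta$ is multiplicative.

**(F1)** *The Kontsevich integral is group-like, respects composition of tangles, and commutes with cabling* [LM]. A cup and a cap each carry $\nu^{1/2}$. Hence the closure $\hat\gamma$ of $\gamma$ satisfies
$$Z(\hat\gamma)=\text{the closure of }Z(\gamma)\,\Delta\nu.\tag{2}$$

**(F2)** *A cable $\Delta a$ commutes with every diagram on the skeleton of $\gamma$.* This is the usual sliding consequence of STU and IHX [BN].

**(F3)** For a framed link $J\subset S^3$, let $\check Z(J)$ be $Z(J)$ with one $\nu$ inserted on each component. *Suppose that the linking matrix $B$ of $J$ is invertible, of size $n$. Let $G=e^{[B]}R$ be any series, with $R$ free of struts, such that $\chi(G)$ closes up to $\check Z(J)$. Then*
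$$Z(S^3_J)=\kappa(B)\int G,\qquad \kappa(B)=c^{-n}\,e^{\operatorname{sign}(B)\Theta/16},$$
*where $c$ is a universal group-like series of closed diagrams.*

This is the Århus definition of the LMO invariant [LMO, Å], the normalization used in [GK1]. Independence of $G$ is [BL, Proposition 2.2]. The form of $\kappa$ comes from the values $c\,e^{\mp\Theta/16}$ of the integral on the $\pm1$-framed unknots [BL, §3.4].

### 2.3 The rational invariant

We recall the construction of [Kr, GK2]. Present $(M,K)$ by surgery on a framed link $L=(L_x)_{x\in X}$ in the complement of an unknot $O\subset S^3$, with $\operatorname{lk}(L_x,O)=0$ for all $x$. Let $B$ be the linking matrix of $L$. Cutting along a disc $D$ bounded by $O$ exhibits $L$ as the closure of a tangle $\gamma$ around the axis $O$.

Choose a base point on each $L_x$. The disc and the base points cut $L$ into *arcs*. The *height* of an arc is the signed number of times its component crosses $D$ between the base point and that arc. The first and last arcs of each component have height $0$.

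Compute $Z(L)$ slice by slice, and insert a $\nu$ next to each base point. This gives a group-like series $g$ of unbeaded diagrams on the arcs. By (2), rejoining the arcs at the base points turns $g$ into $\check Z(\gamma)\Delta\nu$, where $\check Z(\gamma)$ denotes $Z(\gamma)$ with these copies of $\nu$ inserted.

Now rejoin the arcs along $D$ instead, with a bead $t^{\pm1}$ at each crossing of $D$, and push these beads off the skeleton. The result, denoted $g^t$, is $g$ *with a bead $t^n$ on every edge leaving an arc of height $n$*. It has one skeleton line for each $x\in X$. Put
$$G=\chi^{-1}(g^t)=e^{[W]}R,$$
where $R$ has no struts. The struts come from the crossings of $L$, and $W$ is the equivariant linking matrix
$$W_{xy}(t)=\sum_n\operatorname{lk}(\tilde L_x,t^n\tilde L_y)\,t^n$$
in the infinite cyclic cover of $S^3\setminus O$. In particular $W(1)=B$. By definition,
$$Z^{\rm rat}(M,K)=(W,\ \kappa(B)\,s),\qquad s=I_W(R).$$

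### 2.4 Twisting and lifting

Let $\alpha=\chi^{-1}(\nu^{1/p-1})$. It is group-like, and it has no struts because $\nu$ has no term of degree one. Twisting is defined by
$$\tau_\alpha(W,s)=\Big(W,\ \big\langle\psi\big(W(te^h)W(t)^{-1}\big)\,s(te^h),\ \alpha(h)\big\rangle_h\Big).$$
Here each bead $f(t)$ is replaced by $f(te^h)$, expanded as a series in the letter $h$, which does not commute with $t$.

The map $\mathrm{Lift}_p$ forgets $W$ and reduces beads modulo $t^p-1$. On a closed diagram with monomial beads, it erases the beads and multiplies by the number of admissible labellings. These are the labellings of the vertices by $\mathbb Z/p$ in which the label increases by $n$ along each edge with bead $t^n$.

### 2.5 The cover

The $p$-fold cover of $S^3$ branched over $O$ is $S^3$, and the lifts of $D$ cut it into *sheets* indexed by $\mathbb Z/p$. The preimage $L^{(p)}$ of $L$ is the closure of $\gamma^p$, and surgery on it gives $\Sigma_p$. Let $x_a$ denote the lift of $L_x$ whose base point is in sheet $a$. Its arcs of height $n$ lie in sheet $a+n$.

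Let $T$ be the cyclic permutation matrix, $T_{ab}=\delta_{a+1,b}$ for $a,b\in\mathbb Z/p$. Then
$$\operatorname{lk}(x_a,y_b)=\sum_{n\equiv b-a}\operatorname{lk}(\tilde L_x,t^n\tilde L_y)=W_{xy}(T)_{ab}.$$
So $L^{(p)}$ has linking matrix $W(T)$. Diagonalizing $T$ gives a unitary equivalence
$$W(T)\cong\bigoplus_{\omega^p=1}W(\omega).\tag{3}$$

Since $\Sigma_p$ is a rational homology sphere, every $W(\omega)$ in (3) is invertible. Hence $W^{-1}$ has entries in $\Lambda$, and the right side of the Theorem can be evaluated on the pair $(W,\kappa(B)s)$. We prove the formula for every choice of $L$ and of base points.

## 3. The substitution

Take one hair letter $h_a$ for each sheet, and put
$$H=\operatorname{diag}(h_0,\dots,h_{p-1}),\qquad U=Te^H .$$
The only nonzero entries of $U$ are $U_{a-1,a}=e^{h_a}$. We have $U^*=U^{-1}$, and $U\equiv T$ modulo hair. So, for $P=T$ or $P=U$, the map $f\mapsto f(P)$ is a ring homomorphism defined on all of $\Lambda$, and it respects the involutions.

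For a beaded diagram $\Gamma$, define $\Gamma(P)$ as a sum over all ways of assigning a sheet to each vertex, univalent vertices included. In each term:

- an edge with bead $f$, running from sheet $a$ to sheet $b$, gets the label $f(P)_{ab}$;
- a leg in sheet $a$ with colour $x$ gets the colour $x_a$;
- a leg in sheet $a$ attached to a line $x$ is placed at the same position on a line $x_a$.

The result has no beads. For example, $[W](P)=[W(P)]$.

**Lemma 1.** *The map $\Gamma\mapsto\Gamma(P)$ is well defined, and it commutes with disjoint union, with pairings and with $\chi$. If $\Gamma$ is unbeaded and group-like, then $\Gamma(P)$ is the product of $p$ copies of $\Gamma$, one in each sheet.*

*Proof.* By matrix multiplication, we may subdivide an edge, factor its bead, and sum over the sheet of the new point, without changing $\Gamma(P)$.

An edge with bead $1$ forces its ends into the same sheet. So IHX is preserved. So is STU, because the terms with the two adjacent legs in different sheets cancel. Multiplying the three edges leaving a vertex by $t$ shifts the sheet of that vertex by one. For $P=U$ it also puts the same factor $e^{h_a}$ on all three edges, and these factors cancel by IHX. So the holonomy relation is preserved.

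Compatibility with disjoint union is clear. For pairings, subdivide at the gluing points: the sum over their sheets is the sum over the colours $x_a$. For $\chi$, fix the sheets and note that a uniformly random order of the $x$-legs induces independent uniformly random orders in the different sheets.

If there are no beads, we are summing over all ways of distributing the connected components among $p$ sheets. This is the iterated coproduct, which gives the last assertion. ∎

Put $\boldsymbol\alpha=\prod_a\alpha(h_a)$. From now on, $\langle\,\cdot\,,\boldsymbol\alpha\rangle$ denotes pairing along all the colours $h_a$.

**Lemma 2.** $\ \mathrm{Lift}_p\,\tau_\alpha(W,s)=\big\langle\psi\big(W(U)W(T)^{-1}\big)\,s(U),\ \boldsymbol\alpha\big\rangle.$

*Proof.* Since $(T^n)_{ab}=\delta_{a+n,b}$, the map $\mathrm{Lift}_p$ is $\Gamma\mapsto\Gamma(T)$. By Lemma 1 we may apply it separately to the two factors of the pairing that defines $\tau_\alpha$. It sends $\alpha(h)$ to $\boldsymbol\alpha$.

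On an edge labelled $f_0hf_1\cdots hf_n$, summing over the sheets of the hairs gives an entry of the matrix $f_0(T)Hf_1(T)\cdots Hf_n(T)$. On a loop it gives the trace of this matrix. So labels are transformed by the homomorphism $t\mapsto T$, $h\mapsto H$, which sends $te^h$ to $U$. ∎

It remains to look at the single series $G(U)$ in two ways.

## 4. The integral of $G(U)$

**Lemma 3.** $\ \int G(U)=\psi\big(W(U)W(T)^{-1}\big)\,s(U)$, *where the integral is over the colours $x_a$.*

*Proof.* Put $Q=W(T)$, $V=W(U)-Q$ and $C=-Q^{-1}$. By Lemma 1,
$$G(U)=e^{[Q]}\cdot e^{[V]}R(U).\tag{4}$$
Every term of $V$ contains hair, so $e^{[V]}R(U)$ has no struts. The integral is therefore the sum over matchings of its $x_a$-legs, with pairs joined by edges labelled by $C$.

Regard $[V]^n/n!$ as $1/(2^nn!)$ times a union of $n$ numbered, oriented edges labelled by $V$, with their end colours summed over. A matching strings these edges into cycles and into paths joining two legs of $R(U)$.

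A given set of $k$ edges can be strung between two given legs in $2^kk!$ ways, and into a cycle in $2^kk!/(2k)$ ways. As $V$ and $C$ are Hermitian, every such path has label $C(VC)^k$, and every such cycle equals $\operatorname{tr}(VC)^k$.

By the exponential formula, the total is obtained by matching the legs of $R(U)$ alone, using the label
$$\sum_{k\ge0}C(VC)^k=-(Q+V)^{-1}=-W(U)^{-1},$$
and then multiplying by
$$\exp\sum_{k\ge1}\frac{\operatorname{tr}(VC)^k}{2k}=\psi(1+VQ^{-1})=\psi\big(W(U)W(T)^{-1}\big).$$
The matchings give $I_{W(U)}(R(U))$, which is $s(U)$ by Lemma 1. ∎

## 5. $G(U)$ and the lifted link

**Lemma 4.** *The series $\chi\langle G(U),\boldsymbol\alpha\rangle$ closes up to $\check Z(L^{(p)})$.*

*Proof.* By Lemma 1, $\chi(G(U))=g^t(U)$. To compute this, subdivide each edge leaving the skeleton just beyond its bead $t^n$. What lies beyond the subdivision points is the unbeaded group-like series $g$. By Lemma 1 it contributes one copy $g_b$ of $g$ in each sheet $b$.

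Fix a line $x_a$, and let the successive arcs of $L_x$ have heights $0=n_0,n_1,\dots,n_r=0$. Row $a$ of $U^n$ has a single nonzero entry $u_n=(U^n)_{a,a+n}$, and
$$u_0=1,\qquad u_{n+1}=u_n\,e^{h_{a+n+1}}\quad(n\in\mathbb Z).$$
So on its $i$-th arc, the line $x_a$ receives exactly the sequence $m_i$ of legs that $g_{a+n_i}$ has on that arc, each labelled by $u_{n_i}$. By (1), the line reads
$$\prod_{i=0}^r u_{n_i}m_iu_{n_i}^{-1}=m_0\,(u_{n_0}^{-1}u_{n_1})\,m_1\cdots(u_{n_{r-1}}^{-1}u_{n_r})\,m_r .$$
Each bracket is $e^{h_b}$ if the line passes there from sheet $b-1$ to sheet $b$, and $e^{-h_b}$ if it passes from sheet $b$ to sheet $b-1$.

By §2.5, the component $x_a$ of $L^{(p)}$ runs through the same arcs in the same sheets. Hence $g^t(U)$ is the cyclic composite
$$\Delta(e^{h_0})\,g_0\;\Delta(e^{h_1})\,g_1\cdots\Delta(e^{h_{p-1}})\,g_{p-1}$$
on the skeleton of $L^{(p)}$, cut at the lifted base points.

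On one line, $\langle e^h,\alpha(h)\rangle_h=\chi(\alpha)=\nu^{1/p-1}$, by the definition of $\chi$. Pairing with $\boldsymbol\alpha$ therefore replaces each $\Delta(e^{h_b})$ by $\Delta\nu^{1/p-1}$. Rejoining the base points replaces each $g_b$ by $\check Z(\gamma)\Delta\nu$. By (F2), we obtain the closure of
$$\big(\Delta\nu^{1/p-1}\,\check Z(\gamma)\,\Delta\nu\big)^p=\check Z(\gamma)^p\,\Delta\nu .$$
Each component of $L^{(p)}$ contains exactly one lifted base point, and hence one inserted $\nu$. By (2) applied to $\gamma^p$, this closure is $\check Z(L^{(p)})$. ∎

## 6. The signature

**Lemma 5.** *For $|\omega|=1$ we have $\sigma_K(\omega)=\operatorname{sign}W(\omega)-\operatorname{sign}B$.*

*Proof.* Both sides vanish at $\omega=1$, so let $\omega\ne1$. Since $\operatorname{lk}(L_x,O)=0$, we can tube $D$ along $L$ to get a Seifert surface $F$ of $O$ disjoint from $L$. Choose a basis $(\beta_i)$ of $H_1(F)$. With linking numbers taken in $S^3$, put
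$$A_{ij}=\operatorname{lk}(\beta_i^+,\beta_j),\qquad E_{ix}=\operatorname{lk}(\beta_i,L_x),$$
$$S=\frac{(1-\omega)A+(1-\bar\omega)A^\top}{|1-\omega|^2}=\frac{A^\top-\omega A}{1-\omega}.$$
Since $A$ is a Seifert matrix of the unknot, $\operatorname{sign}S=0$. We identify the two Schur complements of the Hermitian matrix
$$\mathcal M=\begin{pmatrix}S&E\\E^\top&B\end{pmatrix}.$$

*Eliminating $B$.* After surgery, $F$ is a Seifert surface of $K$. In $S^3\setminus L$, the cycle $\beta_i^+$ is homologous to $\sum_x(EB^{-1})_{ix}\,l_x$, where the $l_x$ are the framing longitudes. These longitudes bound discs in $M$ that miss $F$. So the Seifert matrix of $F$ in $M$ is $A-EB^{-1}E^\top$, and
$$\sigma_K(\omega)=\operatorname{sign}(S-EB^{-1}E^\top).$$

*Eliminating $S$.* Fix a lift of $Y=S^3\setminus F$ to the infinite cyclic cover of $S^3\setminus O$. For disjoint cycles $z,z'$ in $Y$, with lifts $\tilde z,\tilde z'$ there, put
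$$\lambda(z,z')=\sum_n\operatorname{lk}(\tilde z,t^n\tilde z')\,t^n.$$
If either cycle bounds in $Y$, lifting a bounding chain shows that $\lambda(z,z')=\operatorname{lk}(z,z')$. So $\lambda-\operatorname{lk}$ is a bilinear form on $H_1(Y)$. By Alexander duality, the vector $e(z)=(\operatorname{lk}(\beta_i,z))_i$ gives coordinates on $H_1(Y)$. Thus there is a matrix $N(t)$ with
$$\lambda(z,z')=\operatorname{lk}(z,z')+e(z)^\top N\,e(z').\tag{5}$$

Take the push-offs $\beta_i^\pm$ very close to $F$. The lift of $\beta_i^-$ is then parallel to the $t$-translate of the lift of $\beta_i^+$, so $\lambda(\beta_i^-,z')=t\,\lambda(\beta_i^+,z')$. The vectors $e(\beta_i^+)^\top$ and $e(\beta_i^-)^\top$ are the $i$-th rows of $A$ and $A^\top$. So (5) gives
$$1+A^\top N=t\,(1+AN).$$
At $t=\omega$ this says that $S$ is invertible and $N(\omega)=-S^{-1}$. Applying (5) to the components of $L$ and their framing longitudes gives
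$$W(\omega)=B-E^\top S^{-1}E .$$
A different choice of the lifts $\tilde L_x$ only conjugates $W(\omega)$ by a diagonal unitary matrix.

The signature of a Hermitian matrix is that of an invertible diagonal block plus that of its Schur complement. Therefore
$$\operatorname{sign}B+\sigma_K(\omega)=\operatorname{sign}\mathcal M=\operatorname{sign}S+\operatorname{sign}W(\omega)=\operatorname{sign}W(\omega).\qquad∎$$

## 7. Proof of the Theorem

By (4), the series $\langle G(U),\boldsymbol\alpha\rangle$ is $e^{[W(T)]}$ times a series without struts. By Lemma 4 we may use it in (F3) for the link $L^{(p)}$. Integration commutes with pairing against $\boldsymbol\alpha$, because the two operations glue different legs. Lemmas 3 and 2 now give
$$\begin{aligned}
Z(\Sigma_p)&=\kappa(W(T))\int\langle G(U),\boldsymbol\alpha\rangle\\
&=\kappa(W(T))\,\Big\langle\int G(U),\ \boldsymbol\alpha\Big\rangle\\
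&=\kappa(W(T))\;\mathrm{Lift}_p\,\tau_\alpha(W,s).
\end{aligned}$$

The series $\kappa(B)$ is closed, unbeaded and group-like. So twisting does not affect it, and by Lemma 1,
$$\mathrm{Lift}_p\,\tau_\alpha\,Z^{\rm rat}(M,K)=\kappa(B)^p\;\mathrm{Lift}_p\,\tau_\alpha(W,s).$$
Finally, $W(T)$ has $p$ times as many rows as $B$, so the powers of $c$ cancel in the ratio of the two constants. By (3) and Lemma 5,
$$\frac{\kappa(W(T))}{\kappa(B)^p}=\exp\Big(\frac{\Theta}{16}\sum_{\omega^p=1}\big(\operatorname{sign}W(\omega)-\operatorname{sign}B\big)\Big)=e^{\sigma_p(K)\Theta/16}.$$
This proves the Theorem. ∎

## 8. Remarks on conventions

**Remark 1.** Attaching hair on the other side replaces $\alpha(h)$ by $\alpha(-h)$. These are equal, because $\nu$ is invariant under reversal of its line. Writing $e^ht$ for $te^h$ replaces $U$ by $e^HT$, which only renumbers the letters $h_a$. So neither convention affects the result.

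**Remark 2.** Evenness of the associator was used only for (2), which holds for any associator. In general, $Z$ of a cabled cup is the cable of $Z$ of the cup, times a factor $v$ on the parallel strands. Cabled diagrams commute with $v$, so the zigzag isotopy forces the factor of the matching cap to be $v^{-1}$. The oppositely oriented cap differs from this one by a cabled crossing and a cabled twist, so it has the same factor. The factors $v$ and $v^{-1}$ cancel on the closing strands.
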